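\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\rr}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\0}{\mathbf 0}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\Bad}{\mathrm{Bad}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Affine forms with a variable shift]{Badly approximable affine forms:\\ the sharp regularity of the shift}
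\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider systems of affine forms $\qq\mapsto\qq X-\theta(X)$, where $X$ is an $m\times n$ real matrix and the shift $\theta$ is a function of $X$, and possibly of further parameters. For all $m,n$ and all weights we find an explicit critical exponent $\gamma_*<1$. If $\theta$ is H\"older continuous with exponent greater than $\gamma_*$, then the badly approximable systems form a hyperplane winning set. For each exponent less than $\gamma_*$ there is a H\"older continuous $\theta$ for which the complement of this set is hyperplane winning. For almost all weights, including the classical ones, we determine exactly which moduli of continuity guarantee the winning property. These results extend a theorem of Hussain, Kristensen and Simmons on unweighted systems, and a theorem of Datta and Shao on vectors with Lipschitz shifts.
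\end{abstract}

\maketitle

\section{Background and statements of results}

\subsection{Classical affine forms}

Fix \emph{weights} $\rr\in\R^m$ and $\bs\in\R^n$, that is, vectors whose entries are positive and add up to $1$. After permuting coordinates we may assume that $r_1\ge\dots\ge r_m$ and $s_1\ge\dots\ge s_n$. For row vectors $\qq\in\R^m$ and $\bxi\in\R^n$ put
\[
|\qq|_\rr=\max_i|q_i|^{1/r_i},\qquad |\bxi|_\bs=\max_j|\xi_j|^{1/s_j},\qquad
\|\bxi\|_\bs=\min_{\pp\in\Z^n}|\bxi-\pp|_\bs .
\]
We identify $m\times n$ matrices with points of $\R^{mn}$. The set of badly approximable systems of affine forms is
\[
\Bad(\rr,\bs)=\Big\{(X,\ba)\in\R^{mn}\times\R^n:\inf_{\qq\in\Z^m\setminus\{\0\}}|\qq|_\rr\,\|\qq X-\ba\|_\bs>0\Big\}.
\]
For the equal weights $r_i=1/m$, $s_j=1/n$ it is denoted by $\Bad(m,n)$.

Schmidt \cite{Schmidt2} showed that the fiber of $\Bad(m,n)$ over $\ba=\0$ is winning for the game that he had introduced in \cite{Schmidt1}. Kleinbock \cite{Kleinbock} proved that $\Bad(m,n)$ has full Hausdorff dimension, and conjectured that it is winning, as is its fiber over every $\ba$. The fibers were treated by Einsiedler and Tseng \cite{ET}; see also \cite{BFS}. Hussain, Kristensen and Simmons \cite{HKS} then proved that $\Bad(m,n)$ itself has the stronger property of being \emph{hyperplane winning}, which we recall in \S\ref{s:game}.

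For unequal weights, the fiber over $\ba=\0$ was shown to be hyperplane winning by Beresnevich, Nesharim and Yang \cite{BNY} for vectors, and recently by Wu \cite{Wu} for all matrices. Following work of An, Beresnevich and Velani \cite{ABV} in the plane, Datta and Shao \cite{DS} dealt with every fiber when $m=1$. They also allowed the shift to move with the point $X=(x_1,\dots,x_n)$, provided that each $\alpha_j$ is a Lipschitz function of $x_j$ alone.

\subsection{Affine forms with a variable shift}

All of these winning results are instances of one question. Let $e\ge0$, let $U\subseteq\R^{mn}\times\R^e$ be open, and let $\theta:U\to\R^n$ be a function. Writing $x=(X,y)$ for the points of $U$, define
\[
\Bad_\theta(\rr,\bs)=\Big\{x\in U:\liminf_{\qq\in\Z^m,\ |\qq|\to\infty}|\qq|_\rr\,\|\qq X-\theta(x)\|_\bs>0\Big\}.
\]
The singly metric problem is the case of constant $\theta$, and the doubly metric problem is the case $e=n$, $\theta(X,\ba)=\ba$. The lower limit replaces the infimum because $\theta$ could be identically equal to some $\qq X$. How regular must $\theta$ be for this set to be winning? Put
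\begin{equation}\label{e:kappa}
\kappa_*=\max_{\substack{1\le i\le m\\ 1\le j\le n}}\frac{s_1+\dots+s_j-\sum_{l<i}(r_l-r_i)}{j\,r_i},
\qquad \gamma_*=\frac{\kappa_*}{1+\kappa_*}.
\end{equation}

\begin{theorem}\label{t:holder}
Let $m,n\ge1$ and let $\rr,\bs$ be arbitrary weights.
\begin{enumerate}
\item[(i)] If $\theta:U\to\R^n$ is locally H\"older continuous with an exponent $\gamma>\gamma_*$, then $\Bad_\theta(\rr,\bs)$ is hyperplane winning in $U$.
\item[(ii)] For every $0<\gamma<\gamma_*$ there is a $\gamma$-H\"older function $\theta:\R^{mn}\to\R^n$ such that the complement of $\Bad_\theta(\rr,\bs)$ is hyperplane winning. In particular, $\Bad_\theta(\rr,\bs)$ is not winning for Schmidt's game.
\end{enumerate}
\end{theorem}

Taking $(i,j)=(m,n)$ in \eqref{e:kappa} shows that $\gamma_*\ge m/(m+n)$. Equality holds whenever $s_1=\dots=s_n$, whatever $\rr$ may be. For $m=1$, the setting of \cite{DS}, we have $\gamma_*=s_1/(1+s_1)$. In general the maximum need not occur at $(1,1)$ or $(m,n)$: for $\rr=(\frac23,\frac13)$ and $\bs=(\frac56,\frac16)$ it occurs at $(2,1)$, and $\gamma_*=\frac35$.

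We can also describe what happens at the critical exponent. For $\kappa,\tau>0$ let
\begin{equation}\label{e:F}
F_\kappa(\tau)=\sum_{j=1}^n\min(\kappa,s_j\tau)-\sum_{i=1}^m\min(1,r_i\tau).
\end{equation}
Call $(\rr,\bs)$ \emph{regular} if the piecewise linear function $F_{\kappa_*}$ has only finitely many zeros in $J=[1/r_1,1/r_m]$. A comparison of slopes shows that regularity can fail only if
\[
r_1+\dots+r_i=s_1+\dots+s_j\quad\text{for some $i<m$, $j<n$ with $r_i>r_{i+1}$ and $s_j>s_{j+1}$.}
\]
Thus almost all weights are regular, and $(\rr,\bs)$ is regular whenever $\rr$ or $\bs$ has equal entries, in particular when $m=1$ or $n=1$.

A \emph{modulus} is a continuous, increasing, concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We call $\theta$ \emph{$\omega$-continuous} if, locally, $|\theta(x)-\theta(x')|$ is at most a constant multiple of $\omega(|x-x'|)$.

\begin{theorem}\label{t:modulus}
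Let $(\rr,\bs)$ be regular and let $\omega$ be a modulus. Then $\Bad_\theta(\rr,\bs)$ is hyperplane winning for every $\omega$-continuous $\theta$ if and only if, as $\rho\to0$,
\[
\omega(\rho)=\begin{cases}
o(\rho^{\gamma_*})&\text{when }\gamma_*=m/(m+n),\\
O(\rho^{\gamma_*})&\text{when }\gamma_*>m/(m+n).
\end{cases}
\]
The condition is necessary for all weights, regular or not.
\end{theorem}

The proof in \cite{HKS} rests on the observation that, for equal weights, a winning strategy at scale $\rho$ needs to know the shift only up to a small multiple of $\rho^{m/(m+n)}$. Theorem \ref{t:modulus} shows that this is exactly the accuracy required. For irregular weights we do not determine the precise class of moduli. Among the H\"older classes, this leaves open the single case in which the weights are irregular and $\gamma=\gamma_*>m/(m+n)$.

Since $\gamma_*<1$, Theorem \ref{t:holder} applies to every Lipschitz shift. In particular it contains both halves of Kleinbock's conjecture, for all weights.

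\begin{corollary}\label{c:pairs}
The set $\Bad(\rr,\bs)$ is hyperplane winning in $\R^{mn}\times\R^n$, and its fiber over every $\ba\in\R^n$ is hyperplane winning in $\R^{mn}$.
\end{corollary}

\subsection{Mixed affine forms}

Variable shifts also arise in problems where the shift is fixed. Let $0\le u\le n$ with $m+u>n$, and let $\Bad_{\ba}(m,n,u)$ be the set of $X\in\R^{mn}$ such that
\[
\inf\big\{|\qq|^{(m+u-n)/n}\,|\qq X-\ba-\pp|:\ \qq\in\Z^m\setminus\{\0\},\ \pp\in\Z^u\times\{0\}^{n-u}\big\}>0 .
\]
The corresponding set of pairs $(X,\ba)$ is hyperplane winning by \cite{HKS}. The same is true of each fiber.

\begin{corollary}\label{c:mixed}
For every $\ba\in\R^n$ the set $\Bad_{\ba}(m,n,u)$ is hyperplane winning.
\end{corollary}

The exponent $\gamma_*$ has the following origin. On a ball of radius $\rho$, a $\gamma$-H\"older shift is known up to $\rho^\gamma$ and $\qq X$ is known up to $|\qq|\rho$. These agree when both equal $|\qq|^{-\kappa}$, where $\kappa=\gamma/(1-\gamma)$. At that scale, the approximations with $|\qq|_\rr=|\qq|^\tau$ that cannot yet be ruled out lie in a box of volume about $|\qq|^{-F_\kappa(\tau)}$, and $\kappa_*$ is the least $\kappa$ for which $F_\kappa\ge0$. If the box is small, we show that it holds at most one approximation, which can then be avoided. As in \cite{ET,ABV,DS}, this uses the fact that the difference of two inhomogeneous approximations is a homogeneous one. If the box is large, it does hold an approximation, and we bend $\theta$ towards it.

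\medskip

\noindent{\bf Notation.} Throughout, $d=m+n$ and logarithms are to base $2$. We write $|\cdot|$ for the maximum norm, $\dist$ for the associated distance and $\|\cdot\|$ for the Euclidean norm. For a function $P$ and a set $E$ we put $\|P\|_E=\sup_E|P|$. A \emph{cube} is a half-open dyadic cube of side $2^{-k}$ with $k\ge0$, and $Q_k(x)$ is the cube of side $2^{-k}$ containing $x$. The symbols $\ll$, $\gg$ and $\asymp$ have their usual meaning.

\section{Preliminaries and auxiliary results}

\subsection{Hyperplane winning}\label{s:game}

Let $0<\beta<1/3$. The $\beta$-hyperplane game of \cite{BFKRW} on $\R^N$ starts with Bob choosing a closed Euclidean ball. Whenever he has chosen a ball $B$ of radius $\rho$, Alice deletes the $\beta\rho$-neighbourhood of an affine hyperplane, and Bob picks a ball of radius at least $\beta\rho$ in what remains of $B$. A set $S$ is \emph{hyperplane winning} if, for every $\beta$, Alice can force the intersection of Bob's balls to meet $S$. It is hyperplane winning \emph{in} an open set $U$ if $S\cup(\R^N\setminus U)$ is hyperplane winning. By choosing a hyperplane through the centre of $B$, Alice forces the next radius to be at most $\rho/2$. We call this a \emph{halving move}.

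We use the following facts from \cite[Proposition 2.3 and Theorem 2.4]{BFKRW}.
\begin{itemize}
\item Countable intersections of hyperplane winning sets are hyperplane winning.
\item Hyperplane winning sets are $\alpha$-winning for Schmidt's game for all $\alpha<1/2$. Hence, by \cite{Schmidt1}, they meet every winning set.
\item If $S\subseteq\R^N$ is hyperplane winning, $U\subseteq\R^N$ is open and $f:U\to\R^N$ is a nonsingular $C^1$ map, then $f^{-1}(S)$ is hyperplane winning in $U$.
\end{itemize}
Also, if $S$ is hyperplane winning then so is $S\times\R^e$, since Alice can apply her strategy to the projections of Bob's balls.

\subsection{An avoidance lemma}

Let $P,P'$ be polynomials on $\R^N$ of degree at most $\Delta$, and let $E,E'$ be balls or cubes which meet and satisfy $\diam E\le C\diam E'$. By rescaling and compactness,
\begin{equation}\label{e:poly}
\|P\|_E\ll_{N,\Delta,C}\|P\|_{E'},\qquad \|P\|_E\|P'\|_E\ll_{N,\Delta}\|PP'\|_E .
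\end{equation}

The next lemma is the only place where the game is played. It combines the potential method of \cite[Appendix C]{FSU} with the avoidance of algebraic sets in \cite[Lemma 3.9]{FKMS}.

\begin{lemma}\label{l:avoid}
Let $N,\Delta,A\ge1$. For each cube $Q\subseteq\R^N$ and each integer $\ell\ge1$, let $\PP(Q,\ell)$ be a set of at most $A\ell^A$ polynomials of degree at most $\Delta$. Then the set of $x$ for which there is an $\ell_0$ such that
\[
|P(x)|\ge2^{-\ell}\|P\|_Q\qquad\text{for all }Q\ni x,\ \ell\ge\ell_0,\ P\in\PP(Q,\ell)
\]
is hyperplane winning.
\end{lemma}

\begin{proof}
Fix $\beta$. We claim that there are $L\in\N$ and $c\in(0,1)$ such that, given Bob's ball $B$ and a polynomial $P$ of degree at most $\Delta$, Alice can reach in $L$ moves a ball on which $|P|\ge c\|P\|_B$. We use induction on $\Delta$, the case $\Delta=0$ being trivial. Normalize so that $B$ is the unit ball and $\|P\|_B=1$. If all $\|\partial_iP\|_B\le1/(4N)$, then $|P|\ge1/2$ on $B$. Otherwise the inductive hypothesis lets Alice reach a ball on which $\|\nabla P\|\ge c_1$, for a constant $c_1>0$. After a fixed number of halving moves, the radius $\rho$ is so small that $P$ differs from its linearization at the centre by at most $c_1\beta\rho/2$. Alice now chooses the zero set of this linearization, and $|P|\ge c_1\beta\rho/2$ on the next ball. The number of moves is bounded, so $\rho$ is bounded below and the claim follows. We may assume that the $L$ moves include a halving move.

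Alice plays in rounds of $L$ moves. Let $B_i$ be the ball at the start of round $i$ and $\rho_i$ its radius, so that $\beta^L\rho_i\le\rho_{i+1}\le\rho_i/2$. By \eqref{e:poly}, $\|P\|_{B_i}\le M\|P\|_{B_{i+1}}$ for a constant $M$. The polynomials with $\|P\|_{B_i}=1$ can be divided into $K$ classes of diameter at most $c/2$, where $K$ is independent of $i$. Choose $\sigma>0$ with $M^\sigma(1-1/K)\le1-1/(2K)$.

A \emph{task} is a triple $(Q,\ell,P)$ with $\ell\ge\ell_0$ and $0\ne P\in\PP(Q,\ell)$. It becomes active at the start of the first round $i$ in which $\rho_i$ is at most the side of $Q$, provided that $Q$ meets $B_i$. The \emph{cost} of an active task in round $i$ is
\[
\big(2^{-\ell}\|P\|_Q/\|P\|_{B_i}\big)^\sigma ,
\]
and $\Phi_i$ denotes the total cost. The tasks that become active in round $i$ belong to boundedly many cubes, each of side comparable to $\rho_i$. Their total cost is therefore at most
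\[
\varepsilon=C\sum_{\ell\ge\ell_0}A\ell^A2^{-\sigma\ell},
\]
where $C$ depends only on $N,\Delta,\beta,\rho_0$. Having seen $B_0$, Alice takes $\ell_0$ so large that $2K\varepsilon\le(c/2)^\sigma$.

In round $i$ she sorts the active tasks by the class of $P/\|P\|_{B_i}$, and selects a class of total cost at least $\Phi_i/K$. She applies the claim to one of its members. Then $|P|\ge(c/2)\|P\|_{B_i}$ on $B_{i+1}$ for all tasks in the class, and these cease to be active. (If no task is active she makes halving moves.) Hence $\Phi_{i+1}\le(1-1/(2K))\Phi_i+\varepsilon$, and by induction $\Phi_i\le2K\varepsilon$. So every active task satisfies
\[
2^{-\ell}\|P\|_Q\le(c/2)\|P\|_{B_i}.
\]
Let $x$ be the outcome. Each task with $Q\ni x$ becomes active. If it is selected in some round, then $|P(x)|\ge2^{-\ell}\|P\|_Q$ by the last display. If it is never selected, the same inequality follows on letting $i\to\infty$.
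\end{proof}

In particular, the complement of the zero set of a nonzero polynomial is hyperplane winning. Taking for $\PP(Q,\ell)$ affine functions vanishing on the faces of $Q$, we see that the set
\[
\DD=\Big\{X\in\R^{mn}:\inf_{k\ge0}2^k\dist\big(X,\partial Q_k(X)\big)>0\Big\}
\]
is hyperplane winning as well.

\subsection{The critical exponent}

We write points of $\R^d=\R^n\times\R^m$ as $z=(z^+,z^-)$, and put
\[
\delta(z)=\sum_jz_j^+-\sum_iz_i^-,\qquad \CC=\{z\in[0,\infty)^d:\delta(z)=0\}.
\]
Given $\kappa$, define $w_\tau\in\R^d$ by
\[
w_{\tau,j}^+=\min(\kappa,s_j\tau),\qquad w_{\tau,i}^-=\min(1,r_i\tau),
\]
so that $F_\kappa(\tau)=\delta(w_\tau)$.

\begin{lemma}\label{l:F}
\begin{enumerate}
\item[(a)] If $\kappa\ge\kappa_*$, then $F_\kappa\ge0$ on $(0,\infty)$ and $F_\kappa(1/r_1)=0$.
\item[(b)] If $\kappa>\kappa_*$, then $1/r_1$ is the only zero of $F_\kappa$ in $J$.
\item[(c)] There is $\tau\in J$ with $F_{\kappa_*}(\tau)=0$ and $s_1\tau\ge\kappa_*$.
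\end{enumerate}
\end{lemma}

\begin{proof}
Put $g_j(\tau)=\sum_i\min(1,r_i\tau)-\tau(s_{j+1}+\dots+s_n)$. Then
\[
F_\kappa(\tau)=\min_{0\le j\le n}\big(j\kappa-g_j(\tau)\big),
\]
and $g_0\le0$. For $j\ge1$ the piecewise linear function $g_j$ increases on $(0,1/r_1]$ and does not increase on $[1/r_m,\infty)$, so it attains its maximum at some $1/r_i$. The quotient in \eqref{e:kappa} equals $g_j(1/r_i)/j$. Since $g_0(1/r_1)=0$, this proves (a).

If $(i,j)$ attains the maximum in \eqref{e:kappa} and $\tau=1/r_i$, then $0\le F_{\kappa_*}(\tau)\le j\kappa_*-g_j(\tau)=0$. Equality in the second inequality forces $\min(\kappa_*,s_1\tau)=\kappa_*$, which gives (c).

Finally, let $\kappa>\kappa_*$ and $F_\kappa(\tau)=0$. As $F_{\kappa_*}(\tau)\ge0$, we have $\min(\kappa,s_j\tau)=\min(\kappa_*,s_j\tau)$, and so $s_j\tau\le\kappa_*$, for all $j$. Then $\sum_i\min(1,r_i\tau)=\tau$, that is, $\tau\le1/r_1$.
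\end{proof}

\subsection{An interlude on homogeneous approximation}

Let $T_X(\bxi,\qq)=(\bxi+\qq X,\qq)$ and $\Lambda_X=T_X\Z^d$. For $z\in\R^d$ let $D(z)$ be the diagonal map which multiplies $\xi_j$ by $2^{z_j^+}$ and $q_i$ by $2^{-z_i^-}$. It has determinant $2^{\delta(z)}$ and sends the box
\[
\Pi(z)=\big\{(\bxi,\qq):|\xi_j|\le2^{-z_j^+},\ |q_i|\le2^{z_i^-}\text{ for all }i,j\big\}
\]
to $[-1,1]^d$. We write $\lambda_1(\Lambda)$ for the length of a shortest nonzero vector of a lattice $\Lambda$.

Let $w\in\CC$ have positive coordinates, with $w_1^+=\max_jw_j^+$ and $w_1^-=\max_iw_i^-$. Let $\HH(w)$ be the set of $X\in\R^{mn}$ such that for every $\eta>0$ there is $c>0$ with
\begin{equation}\label{e:H}
\lambda_1\big(D(z)\Lambda_X\big)\ge c\,2^{-\eta\dist(z,\R_+w)}\qquad\text{for all }z\in\CC .
\end{equation}

\begin{proposition}\label{p:H}
The set $\HH(w)$ is hyperplane winning.
\end{proposition}

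For $z$ on the ray $\R_+w$ this is Wu's theorem \cite{Wu}. The device of perturbing the diagonal flow, with an exponentially small allowance, comes from \cite{BNY}. The two estimates which drive the proof in \S\ref{s:proofH} are those of \cite[\S\S3--4]{Wu}. We need all diagonal perturbations rather than the two-parameter family used there, so we give a complete proof. First we record a consequence.

\begin{lemma}\label{l:empty}
Let $X\in\HH(w)$ and $C\ge1$. There is $\delta_0$ such that $\Lambda_X\cap3\Pi(z)=\{\0\}$ whenever $\delta(z)\ge\delta_0$, $\dist(z,\R_+w)\le C\delta(z)$, and all coordinates of $z$ are at least $\delta(z)/C$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(z)$ and $\mu=1/(2dC)$. Obtain $z'$ from $z$ by subtracting $\mu\delta$ from each $z_j^+$ and adding $(1-n\mu)\delta/m\ge\mu\delta$ to each $z_i^-$. Then $z'\in\CC$, $\dist(z',\R_+w)\le(C+1)\delta$, and $D(z')\Pi(z)\subseteq2^{-\mu\delta}[-1,1]^d$. Now apply \eqref{e:H} with $\eta=\mu/(2C+2)$.
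\end{proof}

\subsection{Proof of Proposition \ref{p:H}}\label{s:proofH}

For a rational subspace $V\subseteq\R^d$ let $v_V$ be the wedge product of a basis of $V\cap\Z^d$. For $z\in\CC$ put
\[
f_{z,V}(X)=\|D(z)T_Xv_V\| .
\]
This equals $1$ if $V=\{\0\}$ or $V=\R^d$. Its square is a polynomial in $X$ of degree at most $2d$, and
\begin{equation}\label{e:sub}
f_{z,V\cap W}\,f_{z,V+W}\le f_{z,V}\,f_{z,W}
\end{equation}
by \cite[Lemma 5.6]{EMM}. For a cube $Q$ and $0<j<d$, choose a $j$-dimensional $V$ which minimizes $\|f_{z,V}\|_Q$, as we may by discreteness, and put $P_{z,Q,j}=f_{z,V}^2$. The following is a pointwise form of the non-divergence argument of Kleinbock and Margulis \cite{KM}.

\begin{lemma}\label{l:nondiv}
There is $h_0=h_0(d)$ with the following property. Let $h\ge h_0$, $z\in\CC$, $X\in\R^{mn}$, and let $0\le k_0\le k_1$ be integers with $k_1\ge\max z^++\max z^-$. Suppose that
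\begin{enumerate}
\item[(i)] $\|f_{z,V}\|_{Q_{k_0}(X)}\ge2^{-h}$ for all $V$;
\item[(ii)] $P_{z,Q,j}(X)\ge2^{-h}\|P_{z,Q,j}\|_Q$ for $0<j<d$ and $Q=Q_k(X)$, $k_0\le k\le k_1$.
\end{enumerate}
Then $f_{z,V}(X)\ge2^{-d^2h}$ for all $V$.
\end{lemma}

\begin{proof}
Put $\phi_V(k)=\log\|f_{z,V}\|_{Q_k(X)}$. By \eqref{e:poly} and \eqref{e:sub} there is $C=C(d)$ with
\[
\phi_V(k)\le\phi_V(k+1)+C,\qquad \phi_{V\cap W}(k)+\phi_{V+W}(k)\le\phi_V(k)+\phi_W(k)+C .
\]
Let $b_j=-2hj(d-j)$. We claim that $\phi_V(k)\ge b_{\dim V}$ for all $V$ and $k_0\le k\le k_1$. If not, take the least $k$ for which this fails, for a subspace $V$ of dimension $j$, say. Then $0<j<d$, and $\phi_V(k_0)\ge b_j+h$ by (i). Let $k'\in[k_0,k)$ be the largest index with $\phi_V(k')\ge b_j+h$. Then $\phi_V(k')\le b_j+h+C$.

Suppose that $W\ne V$ has dimension $j$ and $\phi_W(k')\le\phi_V(k')$. Put $i=j-\dim(V\cap W)\ge1$. By the minimality of $k$,
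\[
2b_j+4hi^2=b_{j-i}+b_{j+i}\le\phi_{V\cap W}(k')+\phi_{V+W}(k')\le2b_j+2h+3C,
\]
which is false for large $h$. Thus $P_{z,Q,j}=f_{z,V}^2$ for $Q=Q_{k'}(X)$. By (ii),
\[
\phi_V(k)\ge\log f_{z,V}(X)\ge\phi_V(k')-h/2>b_j ,
\]
a contradiction. This proves the claim.

For $X'\in Q_{k_1}(X)$ the entries of $D(z)T_{X'-X}D(z)^{-1}$ are at most $1$ in absolute value. Hence $\log f_{z,V}(X)\ge\phi_V(k_1)-O_d(1)\ge-d^2h/2-O_d(1)$, and the lemma follows.
\end{proof}

We now prove the proposition. Scale $w$ so that $\sum_jw_j^+=1$. Put $\lambda=w_1^++w_1^-$, and let $2d\varepsilon$ be the least coordinate of $w$. By the countable intersection property it suffices to treat a single $\eta\le1/(2d)$.

Consider all triples $(t,z,\ell)$ with integers $t\ge0$, $\ell\ge1$ and with $z\in\CC\cap\Z^d$, $|z-tw|\le\ell$. To each we attach
\[
h=\lfloor\eta\ell/d^2\rfloor,\qquad k_1=\lceil\lambda t\rceil+2\ell,\qquad
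k_0=\begin{cases}0&\text{if }\ell\ge\varepsilon t,\\ \lfloor\lambda t\rfloor-(2d+2)\ell&\text{if }\ell<\varepsilon t.\end{cases}
\]
In the second case $\lambda t\ge4d\ell$, so $k_0\ge0$. If $h\ge1$, put the polynomials $P_{z,Q,j}$, $0<j<d$, into $\PP(Q,h)$ for every cube $Q$ of side $2^{-k}$ with $k_0\le k\le k_1$.

Given $Q$ and $h$, there are $O(1)$ choices of $\ell$, all comparable to $h$. There are then $O(h)$ choices of $t$, because $t\le\ell/\varepsilon$ or $|\lambda t-k|\ll\ell$, and $O(h^d)$ choices of $z$. So Lemma \ref{l:avoid} applies. Let $X$ lie in the resulting hyperplane winning set. Condition (ii) of Lemma \ref{l:nondiv} holds for every triple with $\ell$ large. We show that there is $\ell_1$ such that
\begin{equation}\label{e:ind}
f_{z,V}(X)\ge2^{-\eta\ell}\qquad\text{for all $V$ and all triples with }\ell\ge\ell_1 .
\end{equation}
This implies \eqref{e:H}: take $V$ to be a line, and note that every point of $\CC$ is within distance $d$ of $\CC\cap\Z^d$. We fix $t$ and use downward induction on $\ell$. At each step it is enough to check condition (i) of Lemma \ref{l:nondiv}. Let $0<j=\dim V<d$, and let $e_I$, $I\subseteq\{1,\dots,d\}$, be the standard basis of the exterior algebra.

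\subsubsection{The case $\ell\ge\varepsilon t$}

The planes $T_Y^{-1}(\{\0\}\times\R^m)$, $Y\in\R^{mn}$, form an open subset of the Grassmannian, so one of them is in general position with respect to $V$. For this $Y$, the projection of $T_YV$ to $\R^n$ is injective or surjective. Hence there is a set $I$, contained in or containing $\{1,\dots,n\}$, such that the $e_I$-coordinate of $T_Yv_V$ is a nonzero polynomial in $Y$. It has integer coefficients, so its supremum on any cube of side $1$ is $\gg_d1$. Since $z\in\CC$, the map $D(z)$ multiplies $e_I$ by a factor of at least $1$. Thus (i) holds if $\ell_1$ is large.

\subsubsection{The case $\ell<\varepsilon t$}

Suppose that $\|f_{z,V}\|_{Q_{k_0}(X)}<1$, and put $\zeta=D(z)T_Xv_V$. Let $\zeta'$ be the sum of the components of $\zeta$ with $n+1\in I$, let $\zeta''$ be the sum of those with $1\notin I$, and let $\zeta'''$ be the sum of those with both properties. Changing the entry $X_{11}$ by $\vartheta$ changes $\zeta$ by a vector of norm $|\vartheta|2^{z_1^++z_1^-}\|\zeta'''\|$. Since $z_1^++z_1^--k_0\ge2d\ell$, we get
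\[
\|\zeta\|\le1,\qquad\|\zeta'''\|\le2^{1-2d\ell}.
\]
Let $K$ be the matrix of the orthogonal projection onto $D(z)T_XV$. For $I_0\subseteq\{1,\dots,d\}$, the sum $\sum_{I\supseteq I_0}\zeta_I^2$ is the squared norm of the contraction of $\zeta$ with $e_{I_0}$, which is $\|\zeta\|^2$ times the principal minor of $K$ indexed by $I_0$. Therefore
\[
\|\zeta\|^2\|\zeta'''\|^2=\|\zeta\|^4\big(K_{n+1,n+1}(1-K_{1,1})+K_{1,n+1}^2\big)\ge\|\zeta'\|^2\|\zeta''\|^2 .
\]
So one of $\zeta'$, $\zeta''$ has norm at most $\sqrt2\cdot2^{-d\ell}$.

If it is $\zeta'$, multiply the $(n+1)$st coordinate of $\R^d$ by $2^{(d-1)\ell}$ and the others by $2^{-\ell}$. This multiplies $\zeta'$ by $2^{(d-j)\ell}$ and $\zeta-\zeta'$ by $2^{-j\ell}$. If it is $\zeta''$, multiply the first coordinate by $2^{-(d-1)\ell}$ and the others by $2^\ell$. This multiplies $\zeta''$ by $2^{j\ell}$ and $\zeta-\zeta''$ by $2^{-(d-j)\ell}$. In both cases we obtain $z'\in\Z^d$ with
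\[
\delta(z')=0,\qquad|z'-tw|\le d\ell,\qquad f_{z',V}(X)\le2^{1-\ell}.
\]
As $\ell<\varepsilon t$, we have $z'\in\CC$. The inductive hypothesis for $(t,z',d\ell)$ gives $f_{z',V}(X)\ge2^{-\ell/2}$, a contradiction for $\ell>2$. Hence (i) holds, and the proof is complete. \qed

\section{Proof of Theorems \ref{t:holder} and \ref{t:modulus}: the winning case}

We prove a stronger statement, in which regularity of the shift is required only at the point under consideration.

\begin{proposition}\label{p:win}
Let $\gamma_*\le\gamma<1$ and $\kappa=\gamma/(1-\gamma)$, and suppose that the set $Z=\{\tau\in J:F_\kappa(\tau)=0\}$ is finite. For every function $\theta:U\to\R^n$ there is a hyperplane winning set $\WW$ such that $x\in\WW\cap U$ belongs to $\Bad_\theta(\rr,\bs)$ whenever, as $x'\to x$, either
\begin{enumerate}
\item[(a)] $|\theta(x')-\theta(x)|=o(|x'-x|^\gamma)$, or
\item[(b)] $|\theta(x')-\theta(x)|=O(|x'-x|^\gamma)$ and $\kappa>m/n$.
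\end{enumerate}
\end{proposition}

With $\gamma=\gamma_*$ this gives the sufficiency in Theorem \ref{t:modulus}. It also gives Theorem \ref{t:holder}(i). Indeed, a locally H\"older function with exponent greater than $\gamma_*$ satisfies (a) everywhere for a slightly smaller $\gamma\in(\gamma_*,1)$, and $Z$ is then finite by Lemma \ref{l:F}(b).

In the rest of this section, implied constants depend only on $\rr$, $\bs$ and $\gamma$.

\subsection{The set $\WW$}

For $\tau\in Z$ we have $w_\tau\in\CC$. Put $\widehat w_\tau=w_\tau/(w_{\tau,1}^++w_{\tau,1}^-)$. Let $Q\subseteq\R^{mn+e}$ be a cube of side $2^{-k}$ whose centre $x_Q=(X_Q,y_Q)$ lies in $U$, and let $\ell\ge1$. Consider each $z\in\Z^d$ such that
\begin{equation}\label{e:near}
|z-k\widehat w_\tau|\le\ell^2\quad\text{for some }\tau\in Z .
\end{equation}
If exactly one $(\pp,\qq)\in\Z^n\times\Z^m$ satisfies
\begin{equation}\label{e:cand}
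\big(\qq X_Q-\pp-\theta(x_Q),\,\qq\big)\in\Pi(z),
\end{equation}
then put the affine function
\begin{equation}\label{e:P}
P(X',y')=\big(\qq X'-\pp-\theta(x_Q)\big)_1
\end{equation}
into $\PP(Q,\ell)$. If $x_Q\notin U$, let $\PP(Q,\ell)$ be empty. These sets have $O(\ell^{2d})$ elements. Let $\WW$ be the intersection of the set provided by Lemma \ref{l:avoid} with the sets $\HH(w_\tau)\times\R^e$, $\tau\in Z$. It is hyperplane winning by Proposition \ref{p:H}.

\subsection{The box attached to a good approximation}

Suppose that $x=(X,y)\in\WW\cap U$ satisfies (a) or (b) but is not in $\Bad_\theta(\rr,\bs)$. Let $v$ be large in terms of $x$. Then choose $(\pp,\qq)$, with $|\qq|$ large in terms of $x$ and $v$, such that $\bxi=\qq X-\pp-\theta(x)$ satisfies $|\qq|_\rr|\bxi|_\bs\le2^{-v}$. Write
\[
|\qq|=2^a,\qquad|\qq|_\rr=2^t,\qquad\tau=t/a .
\]
Then $r_mt\le a\le r_1t$, so $\tau\in J$. Put $v_0=v$ in case (a) and $v_0=0$ in case (b). There is $H\ge1$, independent of $v$, such that
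\begin{equation}\label{e:hol}
|\theta(x')-\theta(x)|\le H2^{-v_0}|x'-x|^\gamma
\end{equation}
for all $x'$ in a neighbourhood of $x$, which may depend on $v$. Define $\bar z\in\R^d$ and $G$ by
\[
\bar z_j^+=\min\big(\kappa a+v_0,\ s_j(t+v)\big),\qquad\bar z_i^-=\min(a,r_it),\qquad G=\delta(\bar z).
\]
Then $(\bxi,\qq)\in\Pi(\bar z)$. We claim that for some $\tau_0\in Z$
\begin{equation}\label{e:G}
G\gg v,\qquad|\bar z-aw_{\tau_0}|\ll G,\qquad\text{all coordinates of $\bar z$ are}\gg G .
\end{equation}

To see this, note that $\bar z^-=aw_\tau^-$ and $0\le\bar z_j^+-aw_{\tau,j}^+\le v$, and that
\[
G=aF_\kappa(\tau)+\sum_j\big(\bar z_j^+-aw_{\tau,j}^+\big).
\]
All terms on the right are nonnegative. In case (a) the term with $j=n$ is at least $s_nv$. The same holds in case (b) if $s_n(t+v)\le\kappa a$. In the remaining case all $\bar z_j^+$ equal $\kappa a$, and so $G\ge(n\kappa-m)a\ge v$, because $a$ is large. Thus $G\gg v$.

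By Lemma \ref{l:F}(a), the piecewise linear function $F_\kappa$ is nonnegative on $J$, and its finite zero set $Z$ is nonempty. Hence $|\tau-\tau_0|\ll F_\kappa(\tau)$ for the nearest $\tau_0\in Z$, and
\[
|\bar z-aw_{\tau_0}|\le v+a|\tau-\tau_0|\ll G .
\]
Finally, as $v\le a$, all coordinates of $\bar z$ are comparable to $a$, and so $G\ll a$. This proves \eqref{e:G}.

\subsection{Isolating and avoiding the approximation}

Put $b=\bar z_1^+=\max_j\bar z_j^+$ and
\[
L=\lceil2/(1-\gamma)\rceil,\qquad\ell=\lfloor\varepsilon G\rfloor,\qquad k=\lfloor a+b\rfloor-L\ell,\qquad Q=Q_k(x).
\]
Here $\varepsilon=\varepsilon(\rr,\bs,\gamma)>0$ is so small that $(L+1)\ell$ is at most $G/(4n)$ and at most half of each coordinate of $\bar z$. Since $G\gg v$, the integer $\ell$ is large in terms of $x$. Since $k\ge a-1$, the point $x_Q$ lies in $U$ and \eqref{e:hol} applies to it. Define $z\in\Z^d$ by
\[
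z_j^+=\lfloor\bar z_j^+\rfloor-(L+1)\ell,\qquad z_i^-=\lceil\bar z_i^-\rceil .
\]
Then $G/2\le\delta(z)\le G$, all coordinates of $z$ are $\gg G$, and $|z-aw_{\tau_0}|\ll G$. By Lemma \ref{l:empty},
\begin{equation}\label{e:empty}
\Lambda_X\cap3\Pi(z)=\{\0\}.
\end{equation}
As $\bar z_1^-=a$, we also have $k=a(w_{\tau_0,1}^++w_{\tau_0,1}^-)+O(G)$. Thus $|z-k\widehat w_{\tau_0}|\ll G\ll\ell$, and \eqref{e:near} holds.

The inequality $b\le\kappa a+v_0$ implies $b\le\gamma(a+b)+v_0$. So \eqref{e:hol} gives
\begin{equation}\label{e:theta}
|\theta(x_Q)-\theta(x)|\le H2^{-v_0-\gamma k}\ll H2^{-b+\gamma L\ell}.
\end{equation}
Moreover,
\begin{equation}\label{e:move}
|\qq'(X_Q-X)|\ll2^{a-k}\asymp2^{-b+L\ell}\qquad\text{whenever }|\qq'|\le2^{a+2}.
\end{equation}
On the other hand, $2^{-z_j^+}\ge2^{-\bar z_j^++(L+1)\ell}\ge2^{-b+(L+1)\ell}$. As $\ell$ is large, $|\xi_j|$ and the left-hand sides of \eqref{e:theta} and \eqref{e:move} are each at most $\frac132^{-z_j^+}$. Hence $(\pp,\qq)$ satisfies \eqref{e:cand}. If there were a second solution, the difference $(\pp',\qq')$ would satisfy $(\qq'X_Q-\pp',\qq')\in2\Pi(z)$. By \eqref{e:move} we would get $(\qq'X-\pp',\qq')\in3\Pi(z)$, contrary to \eqref{e:empty}.

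The function $P$ in \eqref{e:P} therefore belongs to $\PP(Q,\ell)$. Its largest non-constant coefficient has absolute value $2^a$, so $\|P\|_Q\ge2^{a-k-1}$. Since $x\in\WW$ and $\ell$ is large,
\[
|P(x)|\ge2^{-\ell}\|P\|_Q\gg2^{-b+(L-1)\ell}.
\]
But by \eqref{e:theta} and the choice of $L$,
\[
|P(x)|\le|\xi_1|+|\theta(x)-\theta(x_Q)|\ll H2^{-b+\gamma L\ell}\le H2^{-b+(L-2)\ell}.
\]
These bounds are incompatible for large $\ell$. This proves Proposition \ref{p:win}. \qed

\section{Proof of Theorems \ref{t:holder} and \ref{t:modulus}: the losing case}

In this section $\gamma=\gamma_*$ and $\kappa=\kappa_*$, and the weights are arbitrary. Part (A) of the next proposition contains Theorem \ref{t:holder}(ii), and the two parts together give the necessity in Theorem \ref{t:modulus}.

\begin{proposition}\label{p:lose}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(A)] If $\limsup_{\rho\to0}\omega(\rho)\rho^{-\gamma}=\infty$, then there is an $\omega$-continuous $\theta:\R^{mn}\to\R^n$ such that the complement of $\Bad_\theta(\rr,\bs)$ is hyperplane winning.
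\item[(B)] If $\limsup_{\rho\to0}\omega(\rho)\rho^{-\gamma}>0$ and $\kappa=m/n$, then there is an $\omega$-continuous $\theta:\R^{mn}\to\R^n$ such that $\Bad_\theta(\rr,\bs)$ is not hyperplane winning.
\end{enumerate}
\end{proposition}

\subsection{Construction of the shift}

In case (A), take $\tau$ from Lemma \ref{l:F}(c), and put $A_\nu=2^{2d\nu}$ and $\varepsilon_\nu=2^{-\nu}$ for $\nu\ge1$. In case (B), take $\tau=\max(1/r_m,\kappa/s_n)$, fix $A\in\N$, and put $A_\nu=\varepsilon_\nu=A$. Let
\[
w=w_\tau,\qquad S=\{j:s_j\tau\ge\kappa\}.
\]
In both cases $w\in\CC$, $w_1^-=1$ and $1\in S$. In case (B), $S=\{1,\dots,n\}$.

We construct integers $0=k_0<k_1<\cdots$ and Lipschitz functions $\theta_0=0$, $\theta_\nu=\theta_{\nu-1}+\varphi_\nu$. Write $a_\nu=(1-\gamma)k_\nu$, so that $\kappa a_\nu=\gamma k_\nu$. Given $\theta_{\nu-1}$, choose $k_\nu\ge\nu^2$ so large that
\begin{equation}\label{e:sparse}
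\varepsilon_\nu2^{a_\nu}\ge\max(\nu,\Lip\theta_{\nu-1}),\qquad A_\nu2^{-\gamma k_\nu}\le2^{-\nu-2\tau a_{\nu-1}},
\end{equation}
and such that
\begin{equation}\label{e:omega}
\omega(2^{-k_\nu})2^{\gamma k_\nu}\ge\begin{cases}2^\nu A_\nu^2&\text{in case (A),}\\ c&\text{in case (B).}\end{cases}
\end{equation}
This is possible for a suitable $c=c(\omega)>0$, by the hypothesis and the monotonicity of $\omega$. Let $R_\nu\subseteq\R^d$ be the box
\[
|\xi_j|\le A_\nu2^{-\kappa a_\nu}\ \ (j\in S),\qquad|\xi_j|\le\varepsilon_\nu2^{-s_j\tau a_\nu}\ \ (j\notin S),\qquad|q_i|\le\varepsilon_\nu2^{a_\nu w_i^-}\ \ (1\le i\le m).
\]
Call a cube $Q$ of side $2^{-k_\nu}$ \emph{marked} if there are $X^*\in Q$ and $(\pp,\qq)\in\Z^d$ with
\[
|\qq|\ge\nu,\qquad\big(\qq X^*-\pp-\theta_{\nu-1}(X^*),\,\qq\big)\in3R_\nu .
\]
For each marked cube fix such a pair, and put $g(X)=\qq X-\pp-\theta_{\nu-1}(X)$. By \eqref{e:sparse} we have $\Lip g\ll\varepsilon_\nu2^{a_\nu}$, so $g$ varies by $O(\varepsilon_\nu2^{-\kappa a_\nu})$ on $Q$. Consequently, throughout $Q$,
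\begin{equation}\label{e:g}
|g_j|\ll A_\nu2^{-\gamma k_\nu}\ \ (j\in S),\qquad|g_j|\ll\varepsilon_\nu2^{-s_j\tau a_\nu}\ \ (j\notin S).
\end{equation}
For $X\in Q$ and $j\in S$ define the $j$th coordinate of $\varphi_\nu(X)$ to be
\[
\min\big(1,\ A_\nu2^{k_\nu}\dist(X,\partial Q)\big)\,g_j(X).
\]
The other coordinates of $\varphi_\nu$ are zero, and $\varphi_\nu=0$ on unmarked cubes. As $\varphi_\nu$ vanishes on the boundaries of the cubes, it is Lipschitz on $\R^{mn}$, with
\[
\sup|\varphi_\nu|\ll A_\nu2^{-\gamma k_\nu},\qquad\Lip\varphi_\nu\ll A_\nu^22^{(1-\gamma)k_\nu}.
\]
By \eqref{e:sparse} the functions $\theta_\nu$ converge to a function $\theta$, and
\begin{equation}\label{e:tail}
\sup|\theta-\theta_\nu|\ll2^{-2\tau a_\nu}.
\end{equation}

We check that $\theta$ is $\omega$-continuous. If $|X-X'|=\rho$, then
\[
|\theta(X)-\theta(X')|\ll\sum_\nu A_\nu^22^{-\gamma k_\nu}\min(1,2^{k_\nu}\rho).
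\]
Concavity and monotonicity give $\omega(2^{-k})\min(1,2^k\rho)\le\omega(\rho)$. In case (A), the $\nu$th term is therefore at most $2^{-\nu}\omega(\rho)$, by \eqref{e:omega}. In case (B), each term is at most $A^2c^{-1}\omega(\rho)$. The terms grow at least geometrically while $2^{k_\nu}\rho\le1$ and decay at least geometrically afterwards, so the sum is comparable to its largest term.

\subsection{Matrices which are not badly approximable}

We claim that $X\notin\Bad_\theta(\rr,\bs)$ if, for all large $\nu$,
\begin{equation}\label{e:two}
\text{every translate of $R_\nu$ meets $\Lambda_X$}\qquad\text{and}\qquad A_\nu2^{k_\nu}\dist\big(X,\partial Q_{k_\nu}(X)\big)\ge1 .
\end{equation}
Indeed, the translate of $R_\nu$ by $\big(\theta_{\nu-1}(X),(2\varepsilon_\nu2^{a_\nu},0,\dots,0)\big)$ meets $\Lambda_X$, so $Q_{k_\nu}(X)$ is marked. Let $(\pp,\qq)$ be the pair fixed for this cube, and let $\bxi=\qq X-\pp-\theta(X)$. Then $|\qq|\ge\nu$. Since $w_i^-\le r_i\tau$ and the $\varepsilon_\nu$ are bounded, $|\qq|_\rr\le C2^{\tau a_\nu}$ with $C$ independent of $\nu$.

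For $j\in S$, the $j$th coordinates of $\theta_\nu(X)$ and $\qq X-\pp$ coincide, so $|\xi_j|\ll2^{-2\tau a_\nu}$ by \eqref{e:tail}. Indices $j\notin S$ occur only in case (A), and for them $|\xi_j|=|g_j(X)|\ll2^{-\nu}2^{-s_j\tau a_\nu}$ by \eqref{e:g}. Hence $|\qq|_\rr|\bxi|_\bs\to0$ as $\nu\to\infty$, which proves the claim.

To verify \eqref{e:two} we use a consequence of Minkowski's second theorem: a unimodular lattice $\Lambda$ meets every translate of $C_d\lambda_1(\Lambda)^{-(d-1)}[-1,1]^d$. Let $X$ belong to the hyperplane winning set $\HH(w)\cap\DD$.

\subsubsection{Case {\rm(A)}}

Obtain $z$ from $a_\nu w$ by subtracting $2(d-1)\nu$ from the first coordinate of $a_\nu w^+$, adding $2\nu$ to its other coordinates, and subtracting $2\nu$ from all coordinates of $a_\nu w^-$. Then $\delta(z)=0$ and $|z-a_\nu w|\le2d\nu$. Since $k_\nu\ge\nu^2$, we have $z\in\CC$ for large $\nu$. By \eqref{e:H} with $\eta=1/(4d^2)$,
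\[
\lambda_1\big(D(z)\Lambda_X\big)^{-(d-1)}\ll_X2^{\nu/2}.
\]
So for large $\nu$ the lattice $\Lambda_X$ meets every translate of $2^\nu\Pi(z)$, and this box is contained in $R_\nu$. The second condition in \eqref{e:two} holds for large $\nu$ because $X\in\DD$ and $A_\nu\to\infty$. Thus $\Bad_\theta(\rr,\bs)$ is disjoint from $\HH(w)\cap\DD$.

\subsubsection{Case {\rm(B)}}

Write $\theta^A$ for the shift constructed with the parameter $A$. Here $R_\nu=A\,\Pi(a_\nu w)$, and $\lambda_1(D(aw)\Lambda_X)$ is bounded below for $a\ge0$. So \eqref{e:two} holds for all $\nu$ once $A$ is large in terms of $X$. It follows that
\[
\HH(w)\cap\DD\cap\bigcap_{A\in\N}\Bad_{\theta^A}(\rr,\bs)=\emptyset .
\]
By the countable intersection property, one of the sets $\Bad_{\theta^A}(\rr,\bs)$ is not hyperplane winning. This completes the proof of Proposition \ref{p:lose}, and of Theorems \ref{t:holder} and \ref{t:modulus}. \qed

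\section{Proof of Corollaries \ref{c:pairs} and \ref{c:mixed}}

For Corollary \ref{c:pairs}, apply Theorem \ref{t:holder}(i) with $\theta(X,\ba)=\ba$, or with $\theta$ constant. To pass from the lower limit to the infimum, remove the sets $\{\qq X-\ba=\pp\}$ with $\qq\ne\0$. There are countably many of them, and each lies in a hyperplane.

For Corollary \ref{c:mixed} we use the change of variables from \cite[\S6]{HKS}. Put $m'=m+u-n$. Let $y$ consist of the first $n-u$ rows of $X$ and $X'$ of the remaining $m'$ rows. Let $M=M(y)$ be the $n\times n$ matrix formed by placing $(I_u\ \,0)$ above $y$. The open set $\{\det M\ne0\}$ is hyperplane winning, and on it the map
\[
X\mapsto(Y,y),\qquad Y=X'M^{-1},
\]
is a diffeomorphism onto its image. Write $\qq=(\qq'',\qq')\in\Z^{n-u}\times\Z^{m'}$ and $\mathbf h=(-p_1,\dots,-p_u,\qq'')\in\Z^n$. Then
\[
\qq X-\ba-\pp=\big(\qq'Y+\mathbf h-\theta(Y,y)\big)M,\qquad\text{where }\theta(Y,y)=\ba M(y)^{-1}.
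\]
The shift $\theta$ is smooth. By Theorem \ref{t:holder}(i) for $m'\times n$ matrices and equal weights, there is a hyperplane winning set of $X$ for which
\[
|\qq X-\ba-\pp|\gg_X|\qq'|^{-m'/n}\ge|\qq|^{-m'/n}
\]
whenever $|\qq'|$ is large. For bounded $\qq'$, only finitely many $\mathbf h$ make the left-hand side smaller than $1$. Removing the sets $\{\qq X-\ba=\pp\}$ with $\qq\ne\0$, as before, completes the proof. \qed

\end{document}
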